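\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}
\numberwithin{equation}{section}

\begin{document}

\title[Real forms and the Harnack-Thom congruence]{Real forms and the optimality of the Harnack-Thom congruence for higher cycle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
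Teh proved that the total rank of the reduced real Lawson homology of a real variety is congruent modulo $2$ to the total rank of its Lawson homology with $\Z_2$-coefficients, and that under an extra hypothesis the first is at most the second. We show that in general no invariant of the complexification bounds the real rank. For $p$-cycles with $p\geq 5$, in every codimension at least $3$, the real forms of a single nonsingular complex variety attain all the ranks that the congruence allows. For $p\geq 9$ and codimension at least $8$, this variety can be taken to be affine space. We also obtain irreducible projective varieties with the Lawson homology of projective space and arbitrarily large reduced real Lawson homology.
\end{abstract}

\maketitle

\section{Introduction}
The Lawson homology groups $L_pH_n(X)$ of a complex variety are the homotopy groups of its group of $p$-cycles \cite{F, L}. For a real variety, Teh \cite{T1} defined the reduced real Lawson homology groups $RL_pH_n(X)$ from the group of real cycles modulo averaged cycles. For $p=0$ the two theories give the Borel-Moore homology of the complex points and, with $\Z_2$-coefficients, of the real points $ReX$.

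The Harnack-Thom theorem \cite{Th} states that the total $\Z_2$-Betti number of $ReX$ is at most that of the complex points, and has the same parity. Put
$$B(p)(X)=\sum_n\dim L_pH_n(X;\Z_2),\qquad \beta(p)(X)=\sum_n\dim RL_pH_n(X).$$
Under a finiteness hypothesis recalled in section 2, Teh proved in \cite[Theorems 4.6 and 4.9]{T2} that
\begin{equation}\label{congruence}
\beta(p)(X)\equiv B(p)(X) \pmod 2,
\end{equation}
and that $\beta(p)(X)\leq B(p)(X)$ if a certain auxiliary group of cycles is weakly contractible. Heller and Voineagu then showed that $RL_pH_n(X)=0$ for $n>\dim X$ \cite{HV1}, and that the cycle map to the homology of $ReX$ need be neither injective nor surjective \cite{HV2}. These papers leave open what remains of the inequality when the auxiliary hypothesis is dropped.

The classical inequality bounds the topology of all real forms of a complex variety at once. The least one could ask for higher cycles is therefore that $\beta(p)(X)$ be bounded by \emph{some} quantity depending only on the complexification $X_\C$. We show that even this is false, and that \eqref{congruence} can be the only restriction.

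Let $p\geq 5$ and $d\geq p+3$. In Theorem \ref{main} we find one nonsingular complex affine variety of dimension $d$ with real forms $X_0,X_1,\dots$ such that
$$\beta(p)(X_k)=2k.$$
For $p\geq 9$ and $d\geq p+8$, Theorem \ref{affine} gives real forms $Y_0,Y_1,\dots$ of $\C^d$ such that
$$B(p)(Y_k)=1,\qquad \beta(p)(Y_k)=2k+1,$$
although $ReY_k$ is diffeomorphic to $\R^d$. All these varieties satisfy Teh's finiteness hypothesis, and we compute their groups $RL_pH_n$ exactly.

Section 2 collects the properties of cycle groups that we need. In section 3 we prove a lifting theorem for $2\times 2$ matrices. In section 4 we use it to construct a family of real varieties over the affine line which becomes trivial over $\C$. The main theorems are proved in section 5. In section 6 we compactify the examples, and obtain projective varieties whose Lawson homology groups are all fixed while $\beta(p)$ is unbounded. We make no claim for $p\leq 4$, for codimension at most $2$, or for nonsingular projective varieties.

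Our family is a double deformation to the normal cone. Such deformation spaces were used by Asanuma \cite{As} to construct non-linearizable actions, and by Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO} to model motivic suspensions; the latter idea guided the construction. The passage to a hypersurface in section 4 is the classical Cayley trick. Rational varieties with infinitely many real forms, and algebraic families of such forms, were obtained by other methods in \cite{DFM, Bot, BD}. The affine plane has only one real form \cite{K}.

\section{Review of Lawson homology and reduced real Lawson homology}
A real variety is a reduced quasiprojective scheme over $\R$. It is a \emph{real form} of every complex variety isomorphic to $X_\C$. We write $\A^n$, $\P^n$ and $\Gm=\A^1-\{0\}$ for the standard real varieties.

Let $Z_p(X)$ be the topological group of $p$-cycles on $X_\C$. If $X$ is not projective, this means $Z_p(\overline X)/Z_p(\overline X-X)$ for a projective closure $\overline X$. It contains the group $Z_p(X)_\R$ of cycles fixed by conjugation and the group $Z_p(X)^{av}$ of cycles $z+\overline z$. Set $R_p(X)=Z_p(X)_\R/Z_p(X)^{av}$ and
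\begin{gather*}
L_pH_n(X)=\pi_{n-2p}Z_p(X),\qquad L_pH_n(X;\Z_2)=\pi_{n-2p}\bigl(Z_p(X)/2\bigr),\\
RL_pH_n(X)=\pi_{n-p}R_p(X),\qquad B(p)(X)_\R=\sum_n\dim\pi_n\bigl(Z_p(X)_\R/2\bigr).
\end{gather*}
Homotopy groups of negative degree are zero. We call $X$ \emph{$p$-finite} if $B(p)(X)$ and $B(p)(X)_\R$ are finite. This is the hypothesis under which \eqref{congruence} is proved in \cite{T2}.

Let $\mathcal Z_p$ be any of $Z_p$, $Z_p/2$, $Z_p(-)_\R/2$ and $R_p$. These groups are covariant for proper maps and contravariant for flat maps. We use the following standard facts; see \cite{L, Li, FG} for complex cycles and \cite{Lam, dS, T1, HV1} for real cycles.

\smallskip
\noindent\emph{Localization.} A closed subvariety $X'\subset X$ gives a long exact sequence
$$\cdots\to\pi_n\mathcal Z_p(X')\to\pi_n\mathcal Z_p(X)\to\pi_n\mathcal Z_p(X-X')\to\pi_{n-1}\mathcal Z_p(X')\to\cdots.$$

\noindent\emph{Homotopy invariance.} If $E\to X$ is a Zariski locally trivial $\A^l$-bundle and $p\geq0$, then pull-back is a weak equivalence $\mathcal Z_p(X)\simeq\mathcal Z_{p+l}(E)$. (The general case follows from that of a trivial bundle by localization.)

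\smallskip
\noindent\emph{Zero-cycles.} We have $RL_0H_n(X)=H_n^{BM}(ReX;\Z_2)$, and every $X$ is $0$-finite.

\smallskip
\noindent\emph{Affine and projective spaces.} Let $0\leq p\leq d$. The only nonzero groups $L_pH_n$ and $RL_pH_n$ of $\A^d$ are $L_pH_{2d}=\Z$ and $RL_pH_d=\Z_2$. Those of $\P^d$ are $L_pH_{2n}=\Z$ and $RL_pH_n=\Z_2$ for $p\leq n\leq d$.

\begin{lemma}\label{rules}
Let $N$ be a real variety without real points.
\begin{enumerate}
\item If $-1$ is the square of a regular function on $N$, then $R_p(N)=0$ for all $p$.
\item $R_p(N\times\A^p)$ is weakly contractible for all $p$.
\item If $\Sigma\subset\A^1$ consists of $k$ real points, then
$$\pi_nR_1\bigl(N\times(\A^1-\Sigma)\bigr)\cong\bigl(\pi_{n-1}R_1(N)\bigr)^k.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $N_\C$ is the disjoint union of two conjugate varieties, so every invariant cycle is averaged. In (2), the group is equivalent to $R_0(N)=0$. Statement (3) follows from (2) and the localization sequence of $N\times\Sigma\subset N\times\A^1$.
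\end{proof}

\begin{lemma}\label{finite}
Let $\mathcal C$ be the class of real varieties which are $p$-finite for all $p$. It contains the varieties of dimension at most $1$, and it is stable under products with $\A^1$ and with $\Spec\C$. If $X'\subset X$ is closed and two of $X'$, $X$, $X-X'$ lie in $\mathcal C$, then so does the third.
\end{lemma}

\begin{proof}
Every variety is $0$-finite, and its cycles of top dimension form a finitely generated discrete group. The complex and real cycle groups of $X\times\Spec\C$ are $Z_p(X)^2$ and $Z_p(X)$. The rest follows from homotopy invariance and localization.
\end{proof}

\section{The Lifting Theorem}
In this section $K$ is the function field of a complex curve. We put
$$\Lambda=K[r,r',s],\qquad w=1-rr',\qquad \delta=s(1-s),\qquad A=K[r,r^{-1}],$$
so that $\Lambda/(w)=A[s]$. We write $D=\diag(r,1)\in GL_2(A)$.

For a commutative ring $R$, let $\cF(R)$ be the free product of two copies of the additive group of $R$, with elements $e_+(a)$ and $e_-(a)$. Sending these to the upper and lower elementary matrices maps $\cF(R)$ onto a subgroup $E_2(R)$ of $SL_2(R)$. For a unit $u$ put
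$$\nu(u)=e_+(u)e_-(-u^{-1})e_+(u),\qquad h(u)=\nu(u)\nu(-1),$$
and note that $\nu(-u)=\nu(u)^{-1}$. The rank one Steinberg group $\St(R)$ is the quotient of $\cF(R)$ by the relations
\begin{equation}\label{relations}
\nu(u)\,e_\pm(a)\,\nu(-u)=e_\mp(-u^{\mp2}a)\qquad(u\in R^*,\ a\in R),
\end{equation}
which hold in $SL_2(R)$. In $\St(R)$, conjugation by $h(u)$ sends $e_\pm(a)$ to $e_\pm(u^{\pm2}a)$. Hence the commutators $[h(u),h(v)]$ and the symbols $\{u,v\}=h(u)h(v)h(uv)^{-1}$ are central. By Steinberg's presentation \cite[\S6]{St}, the kernel of $\St(K)\to SL_2(K)$ is generated by the symbols.

Let $\theta$ be the automorphism $e_\pm(a)\mapsto e_\pm(r^{\pm1}a)$ of $\cF(A)$ and of $\cF(A[s])$. It covers conjugation by $D$. It sends $\nu(u)$ to $\nu(ru)$ and permutes the relations \eqref{relations}, so it acts on $\St(A)$.

\begin{lemma}\label{symbols}
The image in $\St(A)$ of the kernel of $\St(K)\to SL_2(K)$ is fixed pointwise by $\theta$.
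\end{lemma}

\begin{proof}
Let $C\subset\St(K)$ be the central subgroup generated by the $[h(u),h(v)]$. We first show that $C$ contains all symbols. We have
$$h(u)h(v)h(u)^{-1}=\nu(u^2v)\nu(-u^2)=h(u^2v)h(u^2)^{-1}.$$
So modulo $C$ the elements $h(u)$ commute and $h(u^2v)=h(u^2)h(v)$. It follows that $\{u\xi^2,v\eta^2\}\equiv\{u,v\}$ modulo $C$ for all $\xi,\eta\in K^*$. By Tsen's theorem the conic $u\xi^2+v\eta^2=1$ is rational over $K$, so it has a point with $\xi\eta\neq0$. We may therefore assume that $u+v=1$.

In that case $\{u,v\}=1$ by the usual computation \cite[Lemma 9.8]{Mi}, which needs only \eqref{relations}. Indeed, conjugating $\nu(-1)$ by itself gives $\nu(-1)=e_-(1)e_+(-1)e_-(1)$, and then
\begin{align*}
\nu(u)\nu(-1)\nu(v)&=e_+(-u^2)\,\nu(u)\,e_+(-1)\,\nu(v)\,e_+(-v^2)\\
&=e_+(uv)\,e_-(-u^{-1}-v^{-1})\,e_+(uv)=\nu(uv).
\end{align*}

Thus the kernel is $C$. In $\St(A)$, the elements $\theta(h(u))=\nu(ru)\nu(-r)$ and $h(u)$ act in the same way on the generators, so they differ by a central element. Hence $\theta$ fixes each $[h(u),h(v)]$.
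\end{proof}

\begin{theorem}[The lifting theorem]\label{lifting}
Let $L\in SL_2(K[s])$ satisfy $L(0)=L(1)=1$. Then there is $g\in E_2(\Lambda)$ with
$$g\equiv DLD^{-1}\pmod w,\qquad g\equiv1\pmod\delta.$$
\end{theorem}

\begin{proof}
Since $K[s]$ is Euclidean, $L$ is represented by a word $\omega\in\cF(K[s])$. The word $\zeta=\theta(\omega)\omega^{-1}\in\cF(A[s])$ represents $DLD^{-1}L^{-1}$. By Lemma \ref{symbols}, its values $\zeta(0)$ and $\zeta(1)$ are trivial in $\St(A)$.

Write $\zeta(1)$ as a product of conjugates of the relators \eqref{relations} and their inverses, and replace the parameter $a$ of each relator by $sa$. This gives a word in $\cF(A[s])$ which represents the identity matrix, and whose values at $s=0$ and $s=1$ are $1$ and $\zeta(1)$. We treat $\zeta(0)$ in the same way, using $(1-s)a$. After multiplying $\zeta$ by the inverses of these two words, we have $\zeta(0)=\zeta(1)=1$ in the free product $\cF(A)$ itself.

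Choose an additive section of $K[r,r']\to A$, and apply it to the coefficients of polynomials in $s$. It induces a homomorphism $\cF(A[s])\to\cF(\Lambda)$ which is compatible with evaluation at $s=0$ and $s=1$. The image $g'\in E_2(\Lambda)$ of $\zeta$ is congruent to $DLD^{-1}L^{-1}$ modulo $w$ and to $1$ modulo $\delta$. Take $g=g'L$.
\end{proof}

\begin{definition}
A \emph{path} is a matrix $M=(m_{ij})\in SL_2(K[s])$ such that $M(0)=1$ and $M(1)$ is antidiagonal. We put
$$\Phi_M=\begin{pmatrix}-m_{12}m_{21}&r\,m_{11}m_{12}\\-r'm_{21}m_{22}&m_{11}m_{22}\end{pmatrix},\qquad
\Phi_0=\begin{pmatrix}s&r\\r'\delta&1-s\end{pmatrix}.$$
\end{definition}

Both matrices have trace $1$ and determinant divisible by $w\delta$. With $\varepsilon=\diag(0,1)$ we have
\begin{equation}\label{two}
\Phi_M\equiv DM\varepsilon M^{-1}D^{-1}\pmod w,\qquad \Phi_M\equiv\diag(s,1-s)\pmod\delta.
\end{equation}
As $w$ and $\delta$ have no common factor, these congruences determine $\Phi_M$ modulo $w\delta$.

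\begin{corollary}\label{conjugate}
For every path $M$ there is $\gamma\in GL_2(\Lambda)$, a product of elementary matrices and of one matrix $\diag(f,1)$ with $f\in K^*$, such that
$$\Phi_M\equiv\gamma\Phi_0\gamma^{-1}\pmod{w\delta}.$$
\end{corollary}

\begin{proof}
Let
$$M_0=\begin{pmatrix}1&1\\-s&1-s\end{pmatrix},\qquad
M_1=\begin{pmatrix}1&2s-1\\0&1\end{pmatrix}M_0,\qquad
\gamma_0=\begin{pmatrix}1&(2s-1)r\\0&1\end{pmatrix}.$$
Then $M_1$ is a path with $M_1(1)=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $\Phi_0\equiv DM_0\varepsilon M_0^{-1}D^{-1}$ modulo $w$. Modulo $\delta$, the matrix $\gamma_0\Phi_0\gamma_0^{-1}$ is upper triangular, with diagonal $(s,1-s)$ and remaining entry $r-r(1-2s)^2=4r\delta$. By \eqref{two}, $\gamma_0\Phi_0\gamma_0^{-1}\equiv\Phi_{M_1}$ modulo $w\delta$.

Put $f=m_{12}(1)$, $D_f=\diag(f,1)$ and $M_2=D_fM_1D_f^{-1}$. Then $M_2$ is a path, $M_2(1)=M(1)$ and $\Phi_{M_2}=D_f\Phi_{M_1}D_f^{-1}$. Apply Theorem \ref{lifting} to $L=MM_2^{-1}$. By \eqref{two}, the resulting $g$ satisfies $g\Phi_{M_2}g^{-1}\equiv\Phi_M$ modulo $w\delta$. Take $\gamma=gD_f\gamma_0$.
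\end{proof}

\section{A construction of real forms}
The surface $w\delta=0$ is a cylinder with two caps, and $\Phi_M$ maps it to the quadric of idempotent matrices of rank one. We form the deformation to the normal cone of the graph of this map, with one parameter $t$ for the cylinder and another parameter $\tau$ for the caps. Only the following explicit equations will be used.

Let $\Lambda'=\Lambda[t,\tau,a,c,b_0,b_1,b_2]$, a polynomial ring in ten variables over $K$, and let $b=\left(\begin{smallmatrix}b_0&b_1\\b_2&-b_0\end{smallmatrix}\right)$. For a matrix $\Phi$ over $\Lambda$ with trace $1$ and determinant divisible by $w\delta$, put
$$g_1=w-ta,\qquad g_2=\delta-\tau c,\qquad
g_\Phi=ac\,\frac{\det\Phi}{w\delta}-\tr(\Phi b)+t\tau\det b.$$
Let $I=(g_1,g_2)$. The ring $\Lambda'/I$ is a domain in which $t\tau\neq0$, and
\begin{equation}\label{det}
\det(\Phi+t\tau b)\equiv t\tau\,g_\Phi\pmod I.
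\end{equation}
An \emph{elementary change} of coordinates adds to one coordinate a polynomial in the others.

\begin{proposition}\label{normal}
Let $M$ be a path. There is a finite sequence of elementary changes in $\Lambda'$, none of which alters $t$ or $\tau$, such that in the new coordinates
$$g_1=1-rr'-ta,\qquad g_2=s(1-s)-\tau c,\qquad g_{\Phi_M}\equiv ac-rb_2\pmod I.$$
\end{proposition}

\begin{proof}
By Corollary \ref{conjugate}, $\Phi_M=\gamma\Phi_0\gamma^{-1}+w\delta\Psi$ for a traceless matrix $\Psi$ over $\Lambda$. By \eqref{det},
$$g_{\Phi_M}(b)\equiv g_{\Phi_0}\bigl(\gamma^{-1}(b+ac\Psi)\gamma\bigr)\pmod I.$$
The substitution $b\mapsto\gamma^{-1}(b+ac\Psi)\gamma$ is a sequence of elementary changes. Indeed, conjugation by an elementary matrix is unitriangular in a suitable ordering of $b_0,b_1,b_2$, and conjugation by $\diag(f,1)$ acts on $(b_1,b_2)$ by an element of $SL_2(K)=E_2(K)$. So it remains to treat $g_{\Phi_0}$.

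Put $\eta=b_0(1-2s-t\tau b_0)$ and make, in this order, the elementary changes
$$\tilde a=a-\tau b_1r',\quad \tilde c=c+t\eta,\quad \tilde b_2=b_2-r'\eta,\quad
\tilde r=r+t\tau b_1,\quad \tilde s=s+t\tau b_0.$$
Then $\tilde\delta:=\tilde s(1-\tilde s)=\delta+t\tau\eta$. Hence $g_1=1-\tilde rr'-t\tilde a$ and $g_2=\tilde\delta-\tau\tilde c$, and
$$\det(\Phi_0+t\tau b)=\tilde\delta-\tilde r(r'\tilde\delta+t\tau\tilde b_2)\equiv t\tau(\tilde a\tilde c-\tilde r\tilde b_2)\pmod I.$$
We conclude by \eqref{det}.
\end{proof}

We now introduce the real structure. Let $F$ be the function field of the real conic $x^2+y^2+1=0$, and take $K=F(i)$. The matrix
$$\begin{pmatrix}1&s(x-1)/y\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\sy&1\end{pmatrix}
\begin{pmatrix}1&-s(x+1)/y\\0&1\end{pmatrix}\in SL_2(F[s])$$
equals $1$ at $s=0$ and $\left(\begin{smallmatrix}x&y\\y&-x\end{smallmatrix}\right)$ at $s=1$. Let it act on columns $(\xi_1,\xi_2)$, and let $M$ be its matrix in the coordinates $\xi_1\pm i\xi_2$. Then
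$$m_{22}=\overline{m_{11}},\qquad m_{21}=\overline{m_{12}},\qquad
M(1)=\begin{pmatrix}0&x+iy\\x-iy&0\end{pmatrix}.$$
In particular $M$ is a path. We fix this path and write $g_3=g_{\Phi_M}$.

Extend the conjugation of $K$ over $F$ to $\Lambda'$ by $\overline r=r'$ and $\overline{b_1}=-b_2$, fixing $s,t,\tau,a,c,b_0$. These six variables and the real and imaginary parts of $r$ and $b_1$ are the coordinates of a real affine space $\A^{10}$. Both $\Phi_M$ and $b$ have real diagonal entries, and in each of them the lower left entry is minus the conjugate of the upper right one. Hence $g_1,g_2,g_3$ are real.

Only finitely many elements of $K$ occur in $M$, in $g_3$, and in the changes of coordinates and the congruence of Proposition \ref{normal}. Choose $q\in\R[x,y]$, nonzero on the conic, such that all of them are regular on the complexification of the curve
$$W=\{x^2+y^2+1=0,\ q\neq0\}.$$

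\begin{definition}
Let $P_k(u)=(u-1)(u-2)\cdots(u-k)$, with $P_0=1$. For a nonsingular real variety $N$ with a morphism to $W$, put
\begin{align*}
V(N)&=\{g_1=g_2=g_3=0\}\subset N\times\A^{10},\\
V_k(N)&=\{t+\tau=P_k(u)\}\subset V(N)\times\A^1,
\end{align*}
where $u$ is the coordinate on $\A^1$. Note that $V_1(N)\cong V(N)$.
\end{definition}

Consider the complex varieties
$$\Theta=\{s(1-s)=r\tau c\}\subset\C^4,\qquad \Xi=\{rr'+ta=1\}\subset\Theta\times\C^3.$$
The threefold $\Theta$ is nonsingular, irreducible and rational. So is the fivefold $\Xi$, which is an $\A^1$-bundle over the open set $(r,t)\neq(0,0)$ of $\Theta\times\C$.

\begin{proposition}\label{trivial}
For every $k\geq0$, $V_k(N)$ is a real form of $N_\C\times\Xi\times\C^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{normal}, $V(N)_\C$ is given in $N_\C\times\C^{10}$ by
$$rr'+ta=1,\qquad s(1-s)=\tau c,\qquad ac=rb_2.$$
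On this scheme the function $c'=r'c+tb_2$ satisfies $c=rc'$ and $b_2=ac'$. Replacing the pair $(c,b_2)$ by $c'$, which we rename $c$, identifies $V(N)_\C$ with $N_\C\times\Xi\times\C^2$. The coordinates on $\C^2$ are $b_0,b_1$, and $t,\tau$ are unchanged. It suffices to find an automorphism of $\cO(\Xi)[b_0,b_1]$ taking $t+\tau$ to $b_1$, because the equation of $V_k(N)_\C$ then becomes $b_1=P_k(u)$.

The ring $\cO(\Theta)$ has a locally nilpotent derivation $\partial$ with
$$\partial\tau=1-2s,\qquad\partial s=rc,\qquad\partial r=\partial c=0.$$
On $\cO(\Theta)[b_0,b_1]$ consider the automorphisms $\psi_1=\exp(b_0\partial)$ and $\psi_2:b_0\mapsto b_0+(1-2s)b_1$. Both fix $r$. Modulo $r$, the automorphism $\psi_1$ fixes $s$ and sends $\tau$ to $\tau+(1-2s)b_0$, and $(1-2s)^2\equiv1$. Therefore $\psi=\psi_1^{-1}\psi_2\psi_1$ satisfies
$$\psi(\tau)=\tau+b_1+rH\quad\text{for some }H\in\cO(\Theta)[b_0,b_1].$$
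Extend $\psi$ to $\cO(\Xi)[b_0,b_1]$ by fixing $t,a,r'$. Follow it by the automorphism $t\mapsto t-rH$, $r'\mapsto r'+aH$, and then by $b_1\mapsto b_1-t-\tau$. The composite takes $t+\tau$ to $b_1$.
\end{proof}

Next we pass to affine space. For $k\geq1$ and $j\geq0$, let $N_{k,j}\subset\A^{3+j}$ be the zero scheme of
$$g_4=x^2+y^2+1,\qquad g_5=P_k\bigl(q(x,y)\,\mu_0\mu_1\cdots\mu_j\bigr).$$
It is the disjoint union of $k$ copies of $W\times\Gm^j$. Lift $g_3$ from $N_{k,j}\times\A^{10}$ to a real polynomial on $\A^{13+j}$, so that $V(N_{k,j})$ is defined in $\A^{13+j}$ by $g_1,\dots,g_5$. With five more real variables $\lambda_i$, put
$$G=t+\tau+\sum_{i=1}^5\lambda_ig_i,\qquad Y_{k,j}=\{G=1\}\subset\A^{18+j}.$$

\begin{proposition}\label{coordinate}
$Y_{k,j}$ is a real form of $\C^{17+j}$.
\end{proposition}

\begin{proof}
Lift the coefficients of the elementary changes of Proposition \ref{normal} from $\cO(N_{k,j})\otimes\C$ to $\C[x,y,\mu_0,\dots,\mu_j]$. This gives new coordinates on $\C^{13+j}$. In them, $(g_3,g_2,g_1,g_4,g_5)$ differs from $(ac-rb_2,\ \delta-\tau c,\ w-ta,\ g_4,\ g_5)$ by a unitriangular polynomial matrix. After the corresponding change of the $\lambda_i$,
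$$G=t+\tau+\lambda_1(1-rr'-ta)+\lambda_2(\delta-\tau c)+\lambda_3(ac-rb_2)+\lambda_4g_4+\lambda_5g_5.$$
Now replace $\tau,r',\lambda_3$ by $\tilde\tau=\tau-t\lambda_1a$, $\tilde r'=r'+t\lambda_2b_2$ and $\tilde\lambda_3=\lambda_3-t\lambda_1\lambda_2$. Expanding shows that
$$G=t+\lambda_2\delta+\tilde\tau(1-\lambda_2c)+\lambda_1(1-r\tilde r')+\tilde\lambda_3(ac-rb_2)+\lambda_4g_4+\lambda_5g_5.$$
This is $t$ plus a polynomial in the other coordinates, so $\{G=1\}$ is a graph over $\C^{17+j}$.
\end{proof}

\section{Optimality of the Harnack-Thom congruence}
The changes of coordinates in section 4 are not defined over $\R$. We now compute in the original real coordinates.

\begin{proposition}\label{compute}
Let $N$ be the disjoint union of $m$ copies of $W\times\Gm^j$. Then $V_k(N)$ is $5$-finite, and
$$\pi_nR_5(V_k(N))=\begin{cases}\Z_2^{mk},&\text{if }n=j\text{ or }n=j+3;\\0,&\text{otherwise.}\end{cases}$$
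\end{proposition}

\begin{proof}
The curve $W$ is geometrically irreducible, so $R_1(W)$ is the discrete group $\Z_2$. It has no real points, so by Lemma \ref{rules}(3) the only nonzero homotopy group of $R_1(N)$ is $\pi_j=\Z_2^m$.

Eliminate $\tau=P_k(u)-t$, and split $V_k(N)$ into
$$E_1=\{t=0\},\qquad E_2=\{\tau=0,\ t\neq0\},\qquad U=\{t\tau\neq0\}.$$
Where $g_1=g_2=t\tau=0$, the matrix $\Phi_M$ has trace $1$ and determinant $0$, so it is not scalar. There $g_3$ is an affine function of $b$ whose linear part $-\tr(\Phi_Mb)$ is nowhere the zero form. Forgetting $b$ therefore makes $E_1$ and $E_2$ into Zariski locally trivial real $\A^2$-bundles.

\smallskip
\emph{The stratum $E_1$.} Its base is $N\times T\times S\times\A^1$, where $T=\{r\overline r=1\}$, $S=\{s(1-s)=P_k(u)c\}$, and $a$ is the coordinate on $\A^1$. The surface $S$ contains the $k$ disjoint lines $\{s=1,\ P_k(u)=0\}$. Their complement is a plane, with coordinates $u$ and $s/P_k(u)=c/(1-s)$. By Lemma \ref{rules}(2) the plane contributes nothing to $R_2(N\times T\times S)$, so
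$$R_5(E_1)\simeq R_2(N\times T\times S)\simeq R_1(N\times T)^k.$$
The circle $T$ is $\P^1$ minus a pair of conjugate points. By Lemma \ref{rules}(1) and (2),
$$R_1(N\times T)\simeq R_1(N\times\P^1)\simeq R_1(N).$$
Thus $\pi_jR_5(E_1)=\Z_2^{mk}$, and the other homotopy groups vanish.

\smallskip
\emph{The stratum $E_2$.} Let $\Sigma=\{1,\dots,k\}\subset\A^1$. Here $t=P_k(u)$, $a=w/t$ and $s\in\{0,1\}$, while $r,r',c$ are free. So the base consists of two copies of $N\times(\A^1-\Sigma)\times\A^3$. By Lemma \ref{rules}(2), $R_5(E_2)$ is weakly contractible.

\smallskip
\emph{The stratum $U$.} Here $a=w/t$ and $c=\delta/\tau$, while $r,r',s$ are free. We may replace $b$ by
$$\Phi_M+t\tau b=\begin{pmatrix}z&v\\-\overline v&1-z\end{pmatrix},$$
where $v=v_1+iv_2$ and $z,v_1,v_2$ are real coordinates. By \eqref{det}, $U\cong N\times\Omega\times Q\times\A^3$, where
\begin{align*}
\Omega&=\{(t,u):\ t\neq0,\ t\neq P_k(u)\},\\
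Q&=\{(z-\tfrac12-v_1)(z-\tfrac12+v_1)=v_2^2+\tfrac14\}.
\end{align*}
On the divisor $z-\frac12-v_1=0$ of $Q$ we have $(2v_2)^2=-1$, and the complement of this divisor is $\Gm\times\A^1$. By Lemma \ref{rules}(1),
$$R_5(U)\simeq R_1(N\times\Gm\times\Omega).$$
The surface $\Omega$ is the complement in $\Gm\times\A^1$ of a closed curve isomorphic to $\A^1-\Sigma$. By Lemma \ref{rules}(2) and (3),
$$\pi_nR_5(U)\cong\pi_{n-1}R_1\bigl(N\times\Gm\times(\A^1-\Sigma)\bigr)\cong\bigl(\pi_{n-3}R_1(N)\bigr)^k.$$
This is $\Z_2^{mk}$ for $n=j+3$ and $0$ otherwise.

\smallskip
Since $R_5(E_2)$ is weakly contractible, $R_5(V_k(N)-E_1)\simeq R_5(U)$. In the localization sequence of $E_1\subset V_k(N)$ the connecting maps vanish for degree reasons, and the formula follows. Finally, $U$ and the bases of $E_1$ and $E_2$ lie in the class $\mathcal C$ of Lemma \ref{finite}, by the decompositions above. So the three strata are $5$-finite, and hence so is $V_k(N)$.
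\end{proof}

\begin{theorem}\label{main}
Let $p\geq5$ and $d\geq p+3$. The nonsingular rational affine variety
$$\mathcal X=W_\C\times\Xi\times(\C^*)^{d-p-3}\times\C^{p-3}$$
of dimension $d$ has, for every $k\geq0$, a $p$-finite real form $X_k$ with
$$RL_pH_n(X_k)=\begin{cases}\Z_2^k,&\text{if }n=d-3\text{ or }n=d;\\0,&\text{otherwise.}\end{cases}$$
In particular $\beta(p)(X_k)=2k$.
\end{theorem}

\begin{proof}
Take $X_k=V_k(W\times\Gm^{d-p-3})\times\A^{p-5}$, and apply Propositions \ref{trivial} and \ref{compute} and homotopy invariance.
\end{proof}

\begin{theorem}\label{affine}
Let $p\geq9$ and $d\geq p+8$. For every $k\geq0$ there is a $p$-finite real form $Y_k$ of $\C^d$ with
$$RL_pH_n(Y_k)=\begin{cases}\Z_2,&\text{if }n=d;\\\Z_2^k,&\text{if }n=d-7\text{ or }n=d-4;\\0,&\text{otherwise.}\end{cases}$$
In particular $B(p)(Y_k)=1$ and $\beta(p)(Y_k)=2k+1$. Moreover $Y_k$ is rational over $\R$, and $ReY_k$ is diffeomorphic to $\R^d$.
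\end{theorem}

\begin{proof}
Take $Y_0=\A^d$. For $k\geq1$ put $j=d-p-8$, $N=N_{k,j}$ and $Y_k=Y_{k,j}\times\A^{p-9}$. This is a real form of $\C^d$ by Proposition \ref{coordinate}.

Consider the projection $Y_{k,j}\to\A^{13+j}$ which forgets the $\lambda_i$. Over the complement of $V(N)$ it is a Zariski locally trivial $\A^4$-bundle. As $V(N)$ has no real points, this proves the last sentence of the theorem. The preimage of $V(N)$ is
$$\bigl(V(N)\cap\{t+\tau=1\}\bigr)\times\A^5\cong V_0(N)\times\A^4.$$
By Proposition \ref{compute}, this preimage is $9$-finite and its group $R_9$ is weakly contractible. Hence
$$R_p(Y_k)\simeq R_9(Y_{k,j})\simeq R_5\bigl(\A^{13+j}-V(N)\bigr).$$

By the same proposition, $V(N)\cong V_1(N)$ is $5$-finite, and the nonzero homotopy groups of $R_5(V(N))$ are $\Z_2^k$ in degrees $j$ and $j+3$. The only nonzero homotopy group of $R_5(\A^{13+j})$ is $\Z_2$ in degree $j+8$. Localization now shows that $Y_k$ is $p$-finite, and that $\pi_nR_p(Y_k)$ is $\Z_2^k$ for $n=j+1$ and $n=j+4$, is $\Z_2$ for $n=j+8$, and vanishes otherwise.
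\end{proof}

\begin{corollary}\label{values}
Let $\mathcal X$ be the variety of Theorem \ref{main}, or let $\mathcal X=\C^d$ with $p\geq9$ and $d\geq p+8$. The values of $\beta(p)$ on the $p$-finite real forms of $\mathcal X$ are exactly the integers $m\geq0$ with
$$m\equiv B(p)(\mathcal X)\pmod2.$$
\end{corollary}

\begin{proof}
By the two theorems, all nonnegative integers of one parity occur. By Teh's congruence \eqref{congruence}, this is the parity of $B(p)(\mathcal X)$, and no other value occurs.
\end{proof}

Thus the inequality $\beta(p)\leq B(p)$ cannot be repaired by replacing its right side with another invariant of the complexification. Nor can Teh's auxiliary hypothesis be replaced by a condition on the complex variety and on the manifold of real points which the standard affine spaces satisfy.

\section{Projective examples}
We compactify the varieties of section 5 by pinching a boundary divisor onto a hyperplane.

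\begin{lemma}\label{pinch}
Let $X$ be a nonsingular, geometrically irreducible real affine variety of dimension $d\geq1$. It is an open subset of a geometrically irreducible real projective variety $\widehat X$ with $\widehat X-X\cong\P^{d-1}$, such that for all $l$ and $n$
$$L_lH_n(\widehat X)\cong L_lH_n(\P^{d-1})\oplus L_lH_n(X).$$
The same formula holds with $\Z_2$-coefficients and for $RL_lH_n$.
\end{lemma}

\begin{proof}
Choose a finite surjective real morphism $X\to\A^d$, and let $\rho:\overline X\to\P^d$ be the normalization of $\P^d$ in the function field of $X$. Since $X$ is normal, $\rho^{-1}(\A^d)=X$. Let $\mathcal I$ be the ideal of the hyperplane $H$ at infinity, and put
$$\mathcal J=\mathcal I\cdot\rho_*\cO_{\overline X},\qquad
\mathcal A=\cO_{\P^d}+\mathcal J\subset\rho_*\cO_{\overline X},\qquad
\widehat X=\Spec_{\P^d}\mathcal A.$$
Then $\widehat X$ is geometrically integral and finite over $\P^d$, and it agrees with $X$ over $\A^d$. Since $\overline X\to\widehat X$ is surjective, the zero set of the ideal $\mathcal J\subset\mathcal A$ is $\widehat X-X$. Since $\rho$ is surjective and $H$ is reduced, $\mathcal J\cap\cO_{\P^d}=\mathcal I$. Thus $\mathcal A/\mathcal J=\cO_H$, and $\widehat X-X$ maps isomorphically onto $H$.

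In each of the three theories, the inclusion $H\subset\P^d$ induces an isomorphism in every degree in which the group of $H$ is nonzero. This follows from localization and the values for affine and projective spaces recalled in section 2. The inclusion factors through $\widehat X$, so the localization sequence of $H\subset\widehat X$ breaks into split short exact sequences.
\end{proof}

\begin{theorem}
\begin{enumerate}
\item Let $p\geq5$ and $d\geq p+3$. There are $p$-finite, geometrically irreducible real projective varieties $\widehat X_k$ of dimension $d$, for $k\geq0$, whose groups $L_lH_n$ with coefficients in $\Z$ or $\Z_2$ are all independent of $k$, while
$$\beta(p)(\widehat X_k)=d-p+2k.$$
\item Let $p\geq9$ and $d\geq p+8$. For every $k\geq0$ there is a $p$-finite, geometrically irreducible real projective variety $\widehat Y_k$ whose complexification is paved by cells $\C^0,\C^1,\dots,\C^d$ and has the same Lawson homology groups as $\P^d$, while
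$$\beta(p)(\widehat Y_k)=B(p)(\widehat Y_k)+2k.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{pinch} to the varieties of Theorems \ref{main} and \ref{affine}, and use $\beta(p)(\P^{d-1})=B(p)(\P^{d-1})=d-p$. The compactifications are $p$-finite by localization, since $\P^{d-1}$ lies in the class $\mathcal C$ of Lemma \ref{finite}.
\end{proof}

\end{document}
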